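\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Link}{Link}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathbb{L}}

\begin{document}

\title{On graphs which are locally a lattice: a short proof of the Benjamini--Ellis theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benjamini and Ellis proved that a connected graph which is weakly $3$-locally the integer lattice $\LL^d$ is normally covered by $\LL^d$. We give a short, self-contained proof, valid for every $d \geq 2$ and for finite and infinite graphs alike. Shifting a local coordinate chart by a unit vector gives another chart, and a one-line calculation shows that these shifts define an action of $\Z^d$. The covering map is read off from one orbit. The same argument proves their two-dimensional theorem on the $4$-cycle wheel property, with no appeal to the geometry of surfaces.
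\end{abstract}

\section{Introduction}
How much of the `global' structure of a graph can be seen in its small balls? If the balls are those of a regular tree, the answer is very little: any regular graph of large girth qualifies. If they are those of a Euclidean lattice, then a theorem of Benjamini and Ellis \cite{be} says that the graph, if connected, is a quotient of that lattice by a group of symmetries. The purpose of this paper is to give a simple proof of that theorem.

We begin with the terminology of \cite{be}. For a vertex $v$ of a graph $G$ and a positive integer $r$, take the subgraph induced by the vertices within distance $r$ of $v$, and delete the edges having both ends at distance exactly $r$ from $v$. The resulting graph is denoted by $\Link_r^-(v,G)$. The {\em lattice} $\LL^d$ is the graph on $\Z^d$ in which two points are adjacent when their Euclidean distance is $1$.

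\begin{definition}
A graph $G$ is {\em weakly $r$-locally $\LL^d$} if each vertex $v$ of $G$ is the image of $0$ under some graph isomorphism from $\Link_r^-(0,\LL^d)$ to $\Link_r^-(v,G)$.
\end{definition}

Here is the main theorem of \cite{be}. (Normal covering maps are defined in section 2.)

\begin{theorem}[Benjamini, Ellis]
\label{thm:main}
For every integer $d \geq 2$, every connected graph $G$ which is weakly $3$-locally $\LL^d$ admits a normal covering map $p:\LL^d \to G$.
\end{theorem}

An example in \cite{be} shows that the radius cannot be lowered to $2$ when $d \geq 3$. In dimension two a weaker hypothesis suffices. Let $Q$ be the subgraph of $\LL^2$ induced by $\{-1,0,1\}^2$.

\begin{definition}
A $4$-regular graph has the {\em $4$-cycle wheel property} if, for some family $\mathcal{C}$ of its $4$-cycles, each vertex lies on exactly four members of $\mathcal{C}$, and the union of those four is isomorphic to $Q$.
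\end{definition}

\begin{theorem}[Benjamini, Ellis]
\label{thm:wheel}
Every connected graph $G$ with the $4$-cycle wheel property admits a normal covering map $p:\LL^2 \to G$.
\end{theorem}

Combinatorial structure theorems for the two-dimensional case go back to Thomassen \cite{thomassen} and to M\'arquez, de Mier, Noy and Revuelta \cite{mmnr}. In \cite{be}, Theorem \ref{thm:wheel} is deduced from the fact that a complete flat surface is covered by the Euclidean plane.

The proof of Theorem \ref{thm:main} in \cite{be} has three parts. The map $p$ is built recursively on the neighbourhood of a geodesic, with one case for straight steps and one for turns. The result is shown to be independent of the geodesic, by switching one corner at a time. Normality then comes from a separate uniqueness statement for covering maps. (A second proof, through incomplete flat manifolds, is mentioned there but not written out.) Later, Georgakopoulos \cite{georgakopoulos} obtained an analogue for one-ended, planar, vertex-transitive graphs, and de la Salle and Tessera \cite{dst} obtained one for all large-scale simply connected graphs whose automorphism group has finitely many vertex-orbits and finite vertex-stabilisers. The latter class contains $\LL^d$, but the radius in \cite{dst} is not explicit, so that result does not give Theorem \ref{thm:main}.

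Our proof does not build $p$ piece by piece. We consider the coordinate charts of radius $3$ at all vertices of $G$ at once. For a chart $\phi$ and a unit vector $s$, there is a chart $T_s\phi$ which equals $x \mapsto \phi(x+s)$ on the ball of radius $2$. Hence $T_tT_s\phi$ equals $x \mapsto \phi(x+s+t)$ on the ball of radius $1$, and this is enough to determine it. So the shifts commute, $\Z^d$ acts on the charts, and we can simply put
$$p(z) = (T_z\phi)(0).$$
There are no paths to choose or compare, no case analysis and no simple connectedness, and normality follows from a second one-line identity. The only preparation is Lemma \ref{lemma:linear}, an elementary statement about the lattice itself.

The ingredients have antecedents. Continuing a local isomorphism from a vertex to its neighbours is the discrete form of the classical developing map, and it underlies the proof of de la Salle and Tessera. Recognising opposite directions by counting common neighbours, as we do in Lemma \ref{lemma:linear}, comes from \cite{be}, where a ball of radius $3$ is also used to compare the two routes around a square. Letting the symmetry group of a tessellation act on the flags of another object is standard in the theory of maps and polytopes \cite{hartley,js}, and our shifts are analogous to the commuting horizontal flows on the frame bundle of a complete flat manifold. Our contribution is the observation that such an action comes directly from restricting charts, at the optimal radius, and replaces all three parts of the original proof. No result from these sources is assumed.

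The action also gives the `algebraic' form of the two theorems, again due to Benjamini and Ellis, with the lattice of periods appearing as the stabiliser of a chart.

\begin{corollary}
\label{corr:quotient}
Let $G$ be as in Theorem \ref{thm:main}, or as in Theorem \ref{thm:wheel} with $d=2$. Then $G \cong \LL^d/\Gamma$ for some $\Gamma \leq \Aut(\LL^d)$ acting freely on $\LL^d$. If $G$ has $n < \infty$ vertices, then $\Gamma$ is a crystallographic group, and its translations form a subgroup of $\Z^d$ of index at most $2^d d!\,n$.
\end{corollary}

Section 2 fixes notation. Theorems \ref{thm:main} and \ref{thm:wheel} are proved in section 3, and Corollary \ref{corr:quotient} in section 4. In section 5 we note what the argument says about balls of radius $2$.

\section{Definitions and background}

\subsubsection*{Notation for the lattice}
Let $S = \{\pm e_1,\ldots,\pm e_d\}$ be the set of unit vectors in $\Z^d$, and let
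$$B_r = \{x \in \Z^d:\ |x_1|+\cdots+|x_d| \leq r\},$$
viewed as an induced subgraph of $\LL^d$. As $\LL^d$ is bipartite, $B_r = \Link_r^-(0,\LL^d)$. Let $W$ be the group of the $2^d d!$ linear maps which permute $S$, i.e.\ the signed permutation matrices. Each of them is an automorphism of $\LL^d$ and of every $B_r$. We write composition of maps as juxtaposition.

\subsubsection*{Coverings and quotients}
Graphs are simple and undirected, and may be infinite.

\begin{definition}
A map $p:V(F) \to V(G)$ is a {\em covering map} from $F$ to $G$ if, for each vertex $x$ of $F$, it takes the neighbours of $x$ bijectively to the neighbours of $p(x)$. A {\em covering transformation} is an automorphism $\gamma$ of $F$ with $p\gamma = p$. The map $p$ is {\em normal} if, whenever $p(a)=p(b)$, some covering transformation takes $a$ to $b$.
\end{definition}

The remaining terms are needed only for Corollary \ref{corr:quotient}. A group $\Gamma \leq \Aut(F)$ {\em acts freely} on $F$ if only its identity fixes a vertex or an edge. The {\em quotient} $F/\Gamma$ has the orbits of vertices as its vertices and the orbits of edges as its edges, with the inherited incidence. A {\em crystallographic group} is a discrete group of isometries of $\mathbb{R}^d$ containing $d$ linearly independent translations.

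\section{Proofs of the `topological' structure theorems}

\begin{lemma}
\label{lemma:linear}
Every injective graph homomorphism $h:B_2 \to \LL^d$ with $h(0)=0$ is the restriction of an element of $W$.
\end{lemma}
\begin{proof}
The map $h$ permutes $S$. Two distinct vectors of $S$ have a nonzero common neighbour only when they are orthogonal, and then the only one is their sum. If $s,t \in S$ are orthogonal, then $h(s+t)$ is a nonzero common neighbour of $h(s)$ and $h(t)$, so
$$h(s) \perp h(t) \qquad \textrm{and} \qquad h(s+t) = h(s)+h(t).$$
Thus $h$ maps the $2d-2$ vectors of $S$ orthogonal to $s$ onto those orthogonal to $h(s)$, which leaves $h(-s) = -h(s)$. Hence $h$ agrees with some $\sigma \in W$ on $S$, and therefore also at all the sums $s+t$ above. Only the points $2s$ remain. Both $h$ and $\sigma$ map the neighbours of $s$ bijectively onto those of $h(s)$, and they agree at every neighbour other than $2s$. So they agree at $2s$ too.
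\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}.]
For each $v \in V(G)$, fix an isomorphism $\phi_v:B_3 \to \Link_3^-(v,G)$ with $\phi_v(0)=v$. Call the isomorphisms $\phi_v\sigma$, for $\sigma \in W$, the {\em charts at $v$}. A chart is determined by its values on $B_1$, since its value at $0$ gives $v$, and its values on $S$ then give $\sigma$.

\medskip
\noindent {\em Shifting a chart.} Let $\phi$ be a chart, let $s \in S$, and put $w = \phi(s)$. The map $x \mapsto \phi(x+s)$ is an injective homomorphism from $B_2$ to $G$ taking $0$ to $w$. Its image lies within distance $2$ of $w$, so it is a homomorphism into $\Link_3^-(w,G)$. By Lemma \ref{lemma:linear}, the map $x \mapsto \phi_w^{-1}(\phi(x+s))$ agrees on $B_2$ with some $\sigma \in W$. The chart $T_s\phi := \phi_w\sigma$ therefore satisfies
\begin{equation}
\label{eq:shift}
(T_s\phi)(x) = \phi(x+s) \qquad \textrm{for all } x \in B_2.
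\end{equation}

\medskip
\noindent {\em The action of $\Z^d$.} Let $s,t \in S$ and $x \in B_1$. Since $x+t \in B_2$, we can use (\ref{eq:shift}) twice:
\begin{equation}
\label{eq:twice}
(T_tT_s\phi)(x) = (T_s\phi)(x+t) = \phi(x+s+t).
\end{equation}
As charts are determined on $B_1$, it follows that $T_tT_s = T_sT_t$ and $T_{-s}T_s = \Id$. So the formula $T_z := T_{e_1}^{z_1} \cdots T_{e_d}^{z_d}$ extends the maps $T_s$ to an action of $\Z^d$ on the set of all charts.

\medskip
\noindent {\em The covering map.} Fix a chart $\psi$, and define $p(z) = (T_z\psi)(0)$ for $z \in \Z^d$. For $s \in S$, we have
$$p(z+s) = (T_sT_z\psi)(0) = (T_z\psi)(s).$$
Being a chart at $p(z)$, the map $T_z\psi$ takes $S$ bijectively to the neighbours of $p(z)$. Hence $p$ is a covering map.

\medskip
\noindent {\em Normality.} For any chart $\phi$, any $\sigma \in W$ and any $z \in \Z^d$, we have
\begin{equation}
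\label{eq:rotate}
T_z(\phi\sigma) = (T_{\sigma z}\phi)\sigma.
\end{equation}
Indeed, if $z \in S$ then both charts send each $x \in B_1$ to $\phi(\sigma x+\sigma z)$, and the general case follows on writing $z$ as a sum of elements of $S$. Now suppose that $p(a)=p(b)$. Then $T_a\psi$ and $T_b\psi$ are charts at the same vertex, so $T_a\psi = (T_b\psi)\sigma$ for some $\sigma \in W$. Applying $T_z$, using (\ref{eq:rotate}) and evaluating at $0$, we get
$$p(a+z) = p(b+\sigma z) \qquad \textrm{for all } z \in \Z^d.$$
So $a+z \mapsto b+\sigma z$ is a covering transformation taking $a$ to $b$.
\end{proof}

For the two-dimensional theorem, we use charts defined on $Q$ instead of $B_3$.

\begin{proof}[Proof of Theorem \ref{thm:wheel}.]
For each vertex $v$, fix an isomorphism $\phi_v$ from $Q$ to the union of the four members of $\mathcal{C}$ through $v$. The only $4$-cycles of $Q$ are its four unit squares, and $0$ is the only vertex on all of them. So $\phi_v$ takes these squares to the four members of $\mathcal{C}$, takes $0$ to $v$, and takes $S$ to the four neighbours of $v$. Call the maps $\phi_v\sigma$, for $\sigma \in W$, the charts at $v$. A chart is determined by its values at $0$ and at any two orthogonal vectors of $S$.

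Let $\phi$ be a chart at $v$, let $s,u \in S$ be orthogonal, and put $w=\phi(s)$. Exactly two members of $\mathcal{C}$ contain the edge $vw$, namely the images under $\phi$ of the squares $(0,s,s \pm u,\pm u)$. There are two charts at $w$ taking $-s$ to $v$, and they differ by the reflection exchanging $u$ and $-u$. Each of them takes the squares $(-s,0,\pm u,-s\pm u)$ to those same two cycles, and exactly one does so with matching signs. Call it $T_s\phi$. Then
$$(T_s\phi)(x) = \phi(x+s) \qquad \textrm{whenever } x,\ x+s \in Q.$$
Consequently (\ref{eq:twice}) holds for $x \in \{0,-s,-t\}$ if $t \perp s$, and for $x \in \{0,s,u\}$ if $t=-s$. Likewise, for $z=s$, the two sides of (\ref{eq:rotate}) agree on $\{0,-s,u\}$. A chart is determined by its values on any of these triples, so we again have an action of $\Z^2$ satisfying (\ref{eq:rotate}). The covering map and its normality now follow exactly as before.
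\end{proof}

\section{Proof of the `algebraic' structure theorem}

\begin{proof}[Proof of Corollary \ref{corr:quotient}.]
Let $\Gamma$ be the group of covering transformations of the map $p$ constructed above. An element of $\Gamma$ which fixes a vertex fixes all its neighbours, as $p$ is injective on them, and so it is the identity. No element of $\Gamma$ exchanges the ends of an edge, since they have different images. So $\Gamma$ acts freely. In particular, an element of $\Gamma$ is determined by the image of $0$, so it is one of the maps $z \mapsto b+\sigma z$ found above. Thus $\Gamma$ is a discrete group of isometries.

Since $G$ is connected, $p$ is onto, both on vertices and on edges. By normality, the orbits of vertices are the fibres of $p$. If $xy$ and $x'y'$ are edges with $p(x)=p(x')$ and $p(y)=p(y')$, then the element of $\Gamma$ taking $x$ to $x'$ must take $y$ to $y'$. Hence $p$ induces an isomorphism from $\LL^d/\Gamma$ to $G$.

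Finally, if $G$ has $n$ vertices, then there are $2^d d!\,n$ charts, so the stabiliser of $\psi$ has index at most $2^d d!\,n$ in $\Z^d$. For $z$ in this stabiliser, $p(x+z) = (T_xT_z\psi)(0) = p(x)$ for all $x$, so translation by $z$ belongs to $\Gamma$.
\end{proof}

\section{Conclusion and related problems}
The proof explains the number $3$ in Theorem \ref{thm:main}: radius $1$ determines a chart, and each of the two shifts in (\ref{eq:twice}) costs one more unit.

It also uses slightly less than the hypothesis. Suppose that $G$ is connected and only weakly $2$-locally $\LL^d$. Suppose also that each vertex $v$ is the image of $0$ under a homomorphism $\phi_v:B_3 \to G$ which is injective on $y+B_2$ for every $y \in B_1$. Any injective homomorphism $B_2 \to G$ taking $0$ to $w$ maps into $\Link_2^-(w,G)$, and is an isomorphism onto it by counting vertices and edges. So the proof goes through with $(\phi_w|_{B_2})^{-1}$ in place of $\phi_w^{-1}$, and $G$ is normally covered by $\LL^d$. Conversely, a covering map from $\LL^d$ to a weakly $2$-locally $\LL^d$ graph takes each ball of radius $2$ onto a ball of the same size, so it supplies such homomorphisms.

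This identifies the connected, weakly $2$-locally $\LL^d$ graphs which are covered by the lattice. Benjamini and Ellis \cite{be} ask for a structure theorem for all weakly $2$-locally $\LL^d$ graphs when $d \geq 3$. Our argument says nothing about those which are not covered.

\begin{thebibliography}{9}

\bibitem{be} I. Benjamini and D. Ellis, On the structure of graphs which are locally indistinguishable from a lattice, {\em Forum Math. Sigma} 4 (2016), e31. arXiv:1409.7587.

\bibitem{georgakopoulos} A. Georgakopoulos, On covers of graphs by Cayley graphs, {\em European J. Combin.} 64 (2017), 57--65. arXiv:1504.00173.

\bibitem{hartley} M. I. Hartley, All polytopes are quotients, and isomorphic polytopes are quotients by conjugate subgroups, {\em Discrete Comput. Geom.} 21 (1999), 289--298.

\bibitem{js} G. A. Jones and D. Singerman, Theory of maps on orientable surfaces, {\em Proc. London Math. Soc.} (3) 37 (1978), 273--307.

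\bibitem{mmnr} A. M\'arquez, A. de Mier, M. Noy and M. P. Revuelta, Locally grid graphs: classification and Tutte uniqueness, {\em Discrete Math.} 266 (2003), 327--352.

\bibitem{dst} M. de la Salle and R. Tessera, Characterizing a vertex-transitive graph by a large ball (with an appendix by J.-C. Sikorav), {\em J. Topol.} 12 (2019), 705--743. arXiv:1508.02247.

\bibitem{thomassen} C. Thomassen, Tilings of the torus and the Klein bottle and vertex-transitive graphs on a fixed surface, {\em Trans. Amer. Math. Soc.} 323 (1991), 605--635.

\end{thebibliography}

\end{document}
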